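\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\newcommand{\Poset}{{\mathbb P}}
\newcommand{\Qposet}{{\mathbb Q}}
\newcommand{\Sposet}{{\mathbb S}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\MA}{{\mathfrak A}}
\newcommand{\MB}{{\mathfrak B}}
\newcommand{\rest}{\restriction}
\title[Nov\'ak Numbers of Finite Powers]{The Distributivity and Nov\'ak
Numbers of the Finite Powers of $\omega^*$ can be Prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Nov\'ak number $\nn_n$ is the least number of nowhere dense sets
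covering $(\omega^*)^n$, and $\hh_n$ is the distributivity number of
$({\mathcal P}(\omega)/\mathrm{fin})^n$. It will be shown that, for
every non-increasing sequence of uncountable regular cardinals
$\kappa_n$, it is consistent that $\hh_n=\kappa_n$ and
$\nn_n=\kappa_n^+$ for all $n\geq 1$. This determines the possible
sequences of distributivity numbers, and shows that the Nov\'ak
numbers can drop at any prescribed finite set of exponents. The
structure of these two sequences was asked about by Hart and van Mill.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{BPS} Balcar, Pelant and Simon studied coverings of the space
$\omega^*$ of free ultrafilters on $\omega$ by nowhere dense sets, and
introduced the distributivity number $\hh$ for this purpose. The
subject of the present paper is what happens to these notions when
$\omega^*$ is replaced by its finite powers.

\begin{defin}
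For $n\geq 1$ the Nov\'ak number $\nn_n$ is the least size of a family
of nowhere dense sets covering $(\omega^*)^n$. The weak Nov\'ak number
of $(\omega^*)^n$ is the least size of a family of nowhere dense sets
whose union is dense.
\end{defin}

\begin{defin}
Let $\Omega_n=([\omega]^{\aleph_0})^n$ and write $x\leq^* y$ if
$x_i\subseteq^* y_i$ for all $i<n$. The distributivity number $\hh_n$
is the least size of a family of dense open subsets of $\Omega_n$
whose intersection is not dense. Because $\Omega_n$ is homogeneous, it
is equivalent to ask that the intersection be empty.
\end{defin}

So $\hh_1=\hh$ and, as recalled in Section~2, $\hh_n$ is the weak
Nov\'ak number of $(\omega^*)^n$. Both $\hh_n$ and $\nn_n$ are
non-increasing in $n$. In their list of problems on $\beta\omega$,
Hart and van Mill ask what the structure of these two sequences is
\cite{HvM1,HvM2}.

Answering a question from \cite{BPS}, Shelah and Spinas proved that
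$\hh_2<\hh_1$ in the Mathias model \cite{ShSp1} and that, for any one
$n$, it is consistent that $\hh_{n+1}=\aleph_1$ and $\hh_n=\aleph_2$
\cite{ShSp2}. Related separations, and a finite support method for
obtaining them, can be found in the work of Brendle \cite{Br} and of
Brendle and Garc\'{\i}a \'Avila \cite{BG}. The models of
\cite{ShSp1,ShSp2} satisfy $\cc=\aleph_2$ and so leave room for only
one drop. No model seems to have been known in which the $\hh_n$ take
three values, or in which the $\nn_n$ take two.

It will be shown that the $\hh_n$ can be any non-increasing sequence
of uncountable regular cardinals, with $\nn_n=\hh_n^+$ for every $n$.
For the weak Nov\'ak numbers this is a complete answer, since the
restrictions just listed are provable. For the Nov\'ak numbers it
realizes every non-increasing sequence of successors of uncountable
regular cardinals. This includes every possible pattern of equalities
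and strict inequalities, and every admissible sequence of values below
$\aleph_\omega$. For example, it is consistent that
$$\hh_3<\hh_2<\hh_1\quad\text{ and }\quad\nn_3<\nn_2<\nn_1.$$
Nov\'ak numbers which are limit cardinals, or successors of singular
cardinals, are not treated here.

The starting point is the method by which Shelah and Stepr\={a}ns
\cite{ShSt} prescribed the covering numbers of the Ros\l anowski
ideals: towers are built along the closed sets of a $\square$
sequence, while a built-in $\lozenge$ supplies the dense sets they
have to meet. Two further tools are borrowed. Intersecting a forcing
with a countably closed elementary submodel which has filtrations of
several lengths is due to Goldstern, Kellner, Mej\'{\i}a and Shelah
\cite{GKMS}. Forcing with finite conditions which promise inclusion or
disjointness goes back to Hechler \cite{He}. The principle that $n$
ultrafilters cannot account for $n+1$ widely separated sets appears,
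in a different form, in \cite{ShSp1,ShSp2}.

\section{Monotonicity and bounds}
The facts in this section are known, and the arguments are those of
\cite{BPS}. For $D\subseteq\Omega_n$ let $O(D)$ be the union of the
boxes $\prod_{i<n}x_i^*$ with $x\in D$. If $D$ is predense then $O(D)$
is dense and open in $(\omega^*)^n$. Conversely, every dense open
subset of $(\omega^*)^n$ is $O(D)$ for some dense open
$D\subseteq\Omega_n$.

\begin{propo}\label{p:mon}
Each $\hh_n$ is regular and uncountable, $\hh_{n+1}\leq\hh_n$ and
$\aleph_2\leq\nn_{n+1}\leq\nn_n$.
\end{propo}
\begin{proof}
Since $\Omega_n$ is countably closed, $\hh_n$ is uncountable and any
$\aleph_1$ dense sets are met by a decreasing sequence. By compactness
it follows that $\nn_n>\aleph_1$. A family of singular size can be
intersected in two rounds of smaller size, so $\hh_n$ is regular. For
monotonicity, multiply the members of a witnessing family by
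$\Omega_1$ or by $\omega^*$.
\end{proof}

\begin{propo}\label{p:nov}
The weak Nov\'ak number of $(\omega^*)^n$ is $\hh_n$. If $\hh_n<\cc$
then $\nn_n\leq\hh_n^+$.
\end{propo}
\begin{proof}
Let $\kappa=\hh_n$. Choose maximal antichains
$\{A_\eta\}_{\eta<\kappa}$ in $\Omega_n$, each refining the earlier
ones, such that no element lies below a member of every $A_\eta$. Then
each $x$ is compatible with two members of some $A_\eta$. Repeating
this along a binary tree, and using that $\kappa$ is regular and
uncountable, each $x$ is compatible with $\cc$ members of some
$A_\eta$. By compactness no box is contained in every $O(A_\eta)$, so
the weak Nov\'ak number is at most $\kappa$. The reverse inequality is
immediate.

Now let $\kappa^+\leq\cc$. For each $\eta$ list, in order type at most
$\cc$, the pairs $(x,\nu)$ such that $\nu<\kappa^+$ and $x$ is
compatible with $\cc$ members of $A_\eta$. For each pair in turn,
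attach the label $\nu$ to a member of $A_\eta$ which is compatible
with $x$ and has no label yet. Let $E_\nu$ consist of the elements
labelled $\nu$ in some $A_\eta$. Each $E_\nu$ is predense. A point of
$(\omega^*)^n$ lies in the box of at most one member of each $A_\eta$,
and so in $O(E_\nu)$ for at most $\kappa$ values of $\nu$.
\end{proof}

\section{The Nov\'ak Numbers of Many Powers can be Prescribed}

\begin{theor}\label{t:main}
Suppose that $\lambda=\lambda^{<\lambda}$ and that
$\lambda>\kappa_1\geq\kappa_2\geq\cdots$ are uncountable regular
cardinals. There is a cofinality preserving forcing extension in which
$\cc=\lambda$ and
$$\hh_n=\kappa_n\quad\text{ and }\quad\nn_n=\kappa_n^+$$
for every $n\geq1$.
\end{theor}

Here is the plan. Each closed set of a $\square$ sequence is assigned
a dimension $n$ and has order type at most $\kappa_n$. Along it, $n$
ultrafilters are steered into dense sets predicted by $\lozenge$. As
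in \cite{ShSt}, this gives the lower bounds. The upper bounds of
\cite{ShSt} rest on trapping new reals in trees of bounded branching,
but here the towers are built from dominating reals and another
argument is needed. A fixed chain of very large forcings will be
defined first, each containing many almost disjoint copies of the
preceding one. The final forcing is a direct limit along chosen
copies, cut down to an elementary submodel. The elements of the
submodel are graded by level, and the copies are chosen to have high
level. An $m$-tuple of reals of low level will then be unable to get
below new sets unless at least $m$ ultrafilters are being steered.

Put $\kappa_0=\lambda$ and let $K$ be the finite set
$\{\kappa_n:n\geq1\}$. By the appendix it may be assumed that the
ground model $V$ contains a sequence
$\{(C_\beta,n_\beta,d_\beta)\}_{\beta<\lambda}$, with
$n_\beta\in\omega$ and $d_\beta\in\lambda$, satisfying the following:
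\begin{enumerate}
\item[(a)] $C_\beta$ is a closed subset of $\beta$ of order type at
most $\kappa_{n_\beta}$. It contains $0$ if $\beta>0$, and it is
unbounded in $\beta$ if $\beta$ is a limit.
\item[(b)] If $\gamma\in C_\beta$ then $C_\gamma=C_\beta\cap\gamma$
and, unless $\gamma=0$, also $n_\gamma=n_\beta$.
\item[(c)] For every $n\geq1$ and $F:\lambda\to\lambda$ there is some
$\delta$ such that $n_\delta=n$, $\otp(C_\delta)=\kappa_n$ and
$d_{\gamma'}=F(\gamma)<\gamma'$ whenever $\gamma<\gamma'$ are
consecutive members of $C_\delta$.
\end{enumerate}
Call $\beta$ \emph{terminal} if $\otp(C_\beta)=\kappa_{n_\beta}$. A
terminal ordinal is a limit, has $n_\beta\geq 1$ and belongs to no
$C_{\beta'}$. Note also that $C_\beta$ has a greatest element exactly
when $\beta$ is a successor.

The forcings to be used all have the following form.

\begin{defin}\label{d:frame}
A \emph{pattern} on a set $M$ is a pair $p=(h_p,s_p)$, where the
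height $h_p$ is an integer and $s_p$ maps a finite set
$\dom(p)\subseteq M$ into ${\mathcal P}(h_p)$. Let $q\leq p$ if
$h_q\geq h_p$, $\dom(q)\supseteq\dom(p)$ and $s_q(a)\cap h_p=s_p(a)$
for $a\in\dom(p)$. Let $p\rest X=(h_p,s_p\rest X)$. If
$q\leq p\rest\dom(q)$ then let
$$q\wedge p=\bigl(h_q,\ s_q\cup
s_p\rest(\dom(p)\setminus\dom(q))\bigr).$$
A \emph{frame} is a set $M$ together with a set $\Qposet(M)$ of
patterns on $M$ such that
\begin{itemize}
\item $(0,\emptyset)\in\Qposet(M)$, and $(h+1,s)\in\Qposet(M)$
whenever $(h,s)\in\Qposet(M)$
\item if $(h,s)$ and $(h,s')$ are in $\Qposet(M)$ and $s\cup s'$ is a
function then $(h,s\cup s')\in\Qposet(M)$.
\end{itemize}
For $X\subseteq M$ let $\Qposet(X)=\{p\in\Qposet(M):\dom(p)\subseteq
X\}$. Call $X$ a \emph{subframe} if, for each $p\in\Qposet(M)$, the
pattern $p\rest X$ is in $\Qposet(M)$ and so is $q\wedge p$ for every
$q\in\Qposet(X)$ with $q\leq p\rest X$. An \emph{embedding} is an
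isomorphism of a frame onto a subframe of another.
\end{defin}

A generic filter $G\subseteq\Qposet(M)$ assigns to each $a\in M$ the
set $$y_a=\bigcup\{s_p(a):p\in G\text{ and }a\in\dom(p)\}.$$ For a
tuple $\bar a$ write $y_{\bar a}=(y_{a_i})_i$. The extension is
denoted by $V^M$, and $\Qposet(M)$-names are called $M$-names. Names
for reals are taken to be nice names, and names for sets of reals are
built from these, so that there is only a set of them. An assertion
about names is understood to be forced by every condition. Filters on
$\omega$ are proper and contain the cofinite sets, and
pseudo-intersections are infinite.

\begin{lemma}\label{l:basic}
Let $X$ be a subframe of $M$.
\begin{enumerate}
\item $\Qposet(M)$ has the countable chain condition and $\Qposet(X)$
is a complete suborder of it.
\item A subframe of a subframe is a subframe, and so is the union of a
chain of subframes. The union of a chain of frames, each a subframe of
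the later ones, is a frame of which they are all subframes.
\item If $a\in M\setminus X$ then no infinite set in $V^X$ is almost
contained in $y_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The chain condition follows from the $\Delta$-system lemma.
Restriction to $X$ preserves the order, and every extension of
$p\rest X$ in $\Qposet(X)$ is compatible with $p$. This gives (1). If
$X\subseteq Y\subseteq M$ and $q\leq p\rest X$ has domain in $X$ then
$q\wedge p=(q\wedge(p\rest Y))\wedge p$. The rest of (2) holds because
patterns are finite.

For (3), suppose that $p$ forces $\dot z\setminus l\subseteq y_a$,
where $\dot z$ is an $X$-name for an infinite set. It may be assumed
that $a\in\dom(p)$. Choose $q\leq p\rest X$ in $\Qposet(X)$ and $t$
such that $\max\{l,h_p\}\leq t<h_q$ and $q$ forces $t\in\dot z$. Then
$q\wedge p$ forces $t\notin y_a$.
\end{proof}

\begin{defin}\label{d:sep}
Let $X$ be a subframe of $M$. A tuple $\bar a\in(M\setminus X)^m$ is
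\emph{separated over $X$} if it is forced that each $y_{a_i}$ is
infinite and that, for $i\neq i'$ and $g\in{}^\omega\omega\cap V^X$,
only finitely many $(u,v)\in y_{a_i}\times y_{a_{i'}}$ satisfy
$u\leq v\leq g(u)$.
\end{defin}

This property is preserved by embeddings and by passing from $X$ to a
smaller subframe.

\begin{lemma}\label{l:plus}
Every frame $M$ is a subframe of a frame $M^+$ such that
\begin{enumerate}
\item for each $M$-name $\dot F$ for a filter there is $a\in M^+$ such
that $y_a$ is a pseudo-intersection of $\dot F$
\item for each $m\geq1$ and each $M$-name $\dot x$ for an element of
$\Omega_m$ there is an $m$-tuple $\bar a$ in $M^+$, separated over
$M$, such that $y_{\bar a}\leq^*\dot x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form $M^\circ$ by adding to $M$ a new point $a_{\dot F}$ for each name
$\dot F$ for a filter, and a new point $(\dot F,\dot A,l)$ for each
name $\dot A$ for a member of $\dot F$ and each $l\in\omega$. Put $p$
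in $\Qposet(M^\circ)$ if $p\rest M\in\Qposet(M)$ and, whenever
$(\dot F,\dot A,l)\in\dom(p)$,
$$a_{\dot F}\in\dom(p)\quad\text{ and }\quad
p\rest M\Vdash s_p(a_{\dot F})\setminus l\subseteq\dot A.$$
This requirement survives any strengthening of $p\rest M$, so
$M^\circ$ is a frame and $M$ is a subframe. The points $a_{\dot F}$
and $(\dot F,\dot A,h_p)$ can be added to the domain of any $p$.
Moreover, $p\rest M$ can be extended to force some $t\geq h_p$ into
the finitely many members of $\dot F$ mentioned by $p$, and then $t$
can be added to $s_p(a_{\dot F})$. So $M^\circ$ satisfies (1).

Apply this to the filter on $\omega\times\omega$ generated by the sets
$\{(u,v):u\geq l\text{ and }v>g(u)\}$ with $l\in\omega$ and $g\in
V^M$. If $z$ is a pseudo-intersection of it then
$d(u)=\min\{v:(\exists u'\geq u)\,(u',v)\in z\}$ dominates the
functions of $V^M$. Given $x\in\Omega_m\cap V^M$, choose in
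$V^{M^\circ}$ an increasing sequence of integers $t_l$ such that
$t_{l+1}>d(t_l)$ and $t_{mk+i}\in x_i$ for $i<m$. Let
$M^+=M^{\circ\circ}$ and choose $a_i\in M^+\setminus M^\circ$ such
that $y_{a_i}$ is an infinite set almost contained in
$\{t_{mk+i}:k\in\omega\}$. Then $\bar a$ is as required in (2).
\end{proof}

The next two lemmas explain the role of the dimension.

\begin{defin}\label{d:loose}
Let $X$ be a subframe of $N$ and let $n\in\omega$. For $k<n$ let
$\dot U_k$ be an $X$-name for an ultrafilter and let $\dot W_k$ be an
$N$-name for an ultrafilter extending it. In $V^N$, a set
$y\subseteq\omega$ is \emph{tied} to $W_k$ if there are
$f,g\in{}^\omega\omega\cap V^X$ such that $\lim_{U_k}f=\infty$ and
$$\{t\in\omega:y\cap[f(t),g(t))\neq\emptyset\}\in W_k.$$
It is \emph{loose} if it is not tied to $W_k$ for any $k<n$. In
particular, every set is loose when $n=0$.
\end{defin}

\begin{lemma}\label{l:loose}
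In the situation of Definition~\ref{d:loose}, suppose that each $U_k$
is a P-point in $V^X$. If $m>n$ and $\bar a\in(N\setminus X)^m$ is
separated over $X$ then it is forced that some $y_{a_i}$ is loose.
\end{lemma}
\begin{proof}
Otherwise, in some extension, $y_{a_i}$ and $y_{a_{i'}}$ are tied to
the same $W_k$ for some $i\neq i'$. By taking a minimum and a maximum,
the same $f$ and $g$ may be used for both. Choose $A\in U_k$ on which
$f$ is finite-to-one and define, in $V^X$,
$$g^*(u)=\sup\{g(t):t\in A\text{ and }f(t)\leq u\}.$$
For infinitely many $t\in A$ the interval $[f(t),g(t))$ contains a
point of each of the two sets. If these points are $u\leq v$ then
$f(t)\leq u\leq v\leq g^*(u)$. Since $f$ is finite-to-one on $A$, this
yields infinitely many such pairs, contrary to
Definition~\ref{d:sep}.
\end{proof}

\begin{lemma}\label{l:amalg}
In the situation of Definition~\ref{d:loose}, let $M$ be another frame
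having $X$ as a subframe, with $M\cap N=X$. For $k<n$ let $\dot U'_k$
be an $M$-name for an ultrafilter extending $\dot U_k$. Then $M$ and
$N$ are subframes of a frame $L$ such that, in $V^L$,
\begin{enumerate}
\item if $a\in N\setminus X$, $b\in M\setminus X$ and $y_a$ is loose
then $y_a\cap y_b$ is finite
\item $U'_k\cup W_k$ generates a filter for each $k<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form $L$ by adding to $M\cup N$ a new point $(a,b,r,l)$ whenever
$a\in N\setminus X$, $b\in M\setminus X$, $l\in\omega$ and
$r\in\Qposet(N)$ forces that $y_a$ is loose. Put $p$ in $\Qposet(L)$
if $p\rest M\in\Qposet(M)$, $p\rest N\in\Qposet(N)$ and, for each
$(a,b,r,l)\in\dom(p)$,
\begin{equation}\label{e:promise}
a,b\in\dom(p),\qquad p\rest N\leq r,\qquad
s_p(a)\cap s_p(b)\subseteq l.
\end{equation}
This defines a frame. If $p\in\Qposet(L)$ then $p\rest M\in\Qposet(L)$
because $p\rest X\in\Qposet(N)$. If, moreover, $q\in\Qposet(M)$ and
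$q\leq p\rest M$ then
$$(q\wedge p)\rest N=(q\rest X)\wedge(p\rest N)\in\Qposet(N),$$
and \eqref{e:promise} persists because nothing is added to $s_p(a)$.
So $M$ is a subframe and, by the same argument, so is $N$. If
$a,b\in\dom(p)$ and $p\rest N\leq r$, where $r$ forces that $y_a$ is
loose, then $(a,b,r,h_p)$ can be added to the domain of $p$. This
proves (1).

For (2), fix $k<n$ and $p\in\Qposet(L)$, an $M$-name $\dot A$ for a
member of $\dot U'_k$ and an $N$-name $\dot B$ for a member of
$\dot W_k$. It suffices to extend $p$ so as to force
$\dot A\cap\dot B\neq\emptyset$. Let $Y$ be the finite set of all $a$
occurring as the first entry of some $(a,b,r,l)\in\dom(p)$. Then
$p\rest N$ forces that $y_a$ is loose for each $a\in Y$.

Let $G\subseteq\Qposet(X)$ be generic with $p\rest X\in G$, and work
in $V[G]$. For $u\in\omega$ and $g\in{}^\omega\omega$ let $S(u,g)$ be
the set of all $t\in\omega$ for which some $q\in\Qposet(N)$ satisfies
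\begin{equation}\label{e:S}
\begin{gathered}
q\leq p\rest N,\qquad q\rest X\in G,\qquad q\Vdash t\in\dot B,\\
(\forall a\in Y)\ s_q(a)\cap[u,g(t))=\emptyset .
\end{gathered}
\end{equation}
It will first be shown that there is some $u$ such that
$S(u,g)\in U_k$ for every $g$. If not, choose $g_u$ with
$S(u,g_u)\notin U_k$ for each $u$. Let $f(t)$ be the largest $u\leq t$
such that $t\notin S(u,g_u)$, or $0$ if there is none, and let
$g(t)=g_{f(t)}(t)$. Then $\lim_{U_k}f=\infty$. Extend $G$ to a generic
$H\subseteq\Qposet(N)$ containing $p\rest N$. If
$t\in B\setminus S(0,g_0)$ then some $q\in H$ satisfies the first line
of \eqref{e:S}, while $t\notin S(f(t),g_{f(t)})$. Hence $y_a$ meets
$[f(t),g(t))$ for some $a\in Y$. Since $B\setminus S(0,g_0)\in W_k$
and $Y$ is finite, one of these sets $y_a$ is tied to $W_k$. This is a
contradiction.

Fix such a $u$. Choose $w_0\in G$ below $p\rest X$ of height at least
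$u$. Let $A'$ be the set of all $t$ for which there is
$p_t\in\Qposet(M)$ such that
$$p_t\leq w_0\wedge(p\rest M),\qquad p_t\rest X\in G,\qquad
p_t\Vdash t\in\dot A.$$
If $G$ is extended to a generic filter on $\Qposet(M)$ containing
$w_0\wedge(p\rest M)$ then $A\subseteq A'$. Since $A'\in V[G]$, it
follows that $A'\in U_k$. Choose the conditions $p_t$ and let
$g(t)=h_{p_t}$ for $t\in A'$, and $g(t)=0$ otherwise. Pick
$t\in A'\cap S(u,g)$, a condition $q$ as in \eqref{e:S}, and $w\in G$
below both $p_t\rest X$ and $q\rest X$.

Let $p^*$ be the pattern of height $h_w$ which agrees with $w$ on $X$,
with $p_t$ on $M\setminus X$, with $q$ on $N\setminus X$ and with $p$
elsewhere. Its restrictions to $M$ and $N$ are $w\wedge p_t$ and
$w\wedge q$. If $(a,b,r,l)\in\dom(p)$ then
$s_{p_t}(b)\setminus h_p\subseteq[u,g(t))$, and $s_q(a)$ avoids this
interval. So \eqref{e:promise} holds for $p^*$. Hence $p^*$ is an
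extension of $p$ in $\Qposet(L)$, and it forces
$t\in\dot A\cap\dot B$.
\end{proof}

The first step of the construction is to define the fixed chain. Let
$\theta=\lambda^{+\omega}$. By recursion on $\beta<\lambda$ the
following will be chosen:
\begin{itemize}
\item a continuous chain of frames $M_\beta$, each a subframe of the
later ones, with $M_0=\emptyset$
\item $M_\beta$-names $\dot U^\beta_k$ for ultrafilters, for
$k\in\omega$, which increase with $\beta$ and are P-points when
$\beta$ is a successor
\item frames $N_\beta$, with $N_\beta=M_\beta$ unless $\beta$ is
terminal.
\end{itemize}
At all limit steps, including those of the auxiliary recursions below,
the union of the frames is taken. Whenever a frame is enlarged the
ultrafilters are extended, arbitrarily if nothing else is specified.

Suppose that $\beta=\alpha+1$ and let $\gamma=\max C_\beta$. Put
$n'_\beta=n_\beta$ if $\gamma$ is a successor and $n'_\beta=0$
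otherwise. A \emph{task at $\alpha$} is a pair
$T=(j,\{\dot W_k\}_{k<n'_\beta})$ where $j:M_\gamma\to N_\alpha$ is an
embedding and $\dot W_k$ is an $N_\alpha^+$-name for an ultrafilter
extending $j(\dot U^\gamma_k)$. Starting from $M_\alpha$, go through
all pairs $(T,e)$, where $T$ is a task at $\alpha$ and $e<\theta$, in
some well ordering. For each pair, apply Lemma~\ref{l:amalg} to the
frame $M$ built so far and a new copy $N$ of $N_\alpha^+$ in which
$j[M_\gamma]$ is identified with $X=M_\gamma$. For $k<n'_\beta$ extend
the $k^{\rm th}$ ultrafilter so that it includes the copy of $W_k$.
When all pairs have been treated, pass $\omega_1$ more times from the
current frame $M$ to $M^+$, each time adding to every one of the
ultrafilters a pseudo-intersection of it. The result is $M_\beta$. By
the countable chain condition, each $U^\beta_k$ is a P-point. For each
pair $(T,e)$ there is now an embedding
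$$\sigma_\alpha^{T,e}:N_\alpha^+\to M_\beta$$
such that $\sigma_\alpha^{T,e}\circ j$ is the identity on $M_\gamma$
and $\sigma_\alpha^{T,e}(\dot W_k)\subseteq\dot U^\beta_k$ for
$k<n'_\beta$.

Suppose that $\beta$ is terminal and let $\{\gamma_\xi\}_{\xi<\mu}$ be
the increasing enumeration of $C_\beta$. The frame $N_\beta$ is built,
starting from the empty frame, together with embeddings
$$\tau^\beta_\nu:M_{\gamma_\xi}\to N_\beta\qquad
(\xi<\mu,\ \nu\in{}^\xi\theta)$$
such that $\tau^\beta_\nu\subseteq\tau^\beta_{\nu'}$ if
$\nu\subseteq\nu'$. The sequences $\nu$ are treated one at a time,
shorter ones first. If $\nu$ has limit length then $\tau^\beta_\nu$ is
the union of its predecessors. If $\nu$ has length $\xi+1$, apply
Lemma~\ref{l:amalg} with $n=0$ to the frame built so far and a new
copy of $M_{\gamma_{\xi+1}}$ in which $M_{\gamma_\xi}$ is identified
with its image under $\tau^\beta_{\nu\rest\xi}$. Consequently,
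\begin{equation}\label{e:tree}
y_{\tau^\beta_\nu(a)}\cap y_{\tau^\beta_{\nu'}(a')}\text{ is finite}
\end{equation}
whenever $\nu\neq\nu'$ have length $\xi+1$ and
$a,a'\in M_{\gamma_{\xi+1}}\setminus M_{\gamma_\xi}$.

Let $\mathcal R$ be a set coding everything defined so far, including
the cardinals and the sequence from (a)--(c). Let $\chi$ be a
sufficiently large regular cardinal and equip $H(\chi)$ with a well
ordering. The construction in the next lemma is taken from
\cite{GKMS}.

\begin{lemma}\label{l:model}
There is $\MA\prec H(\chi)$ of size $\lambda$, closed under
$\omega$-sequences, such that for each $\kappa\in K$
\begin{enumerate}
\item $\MA$ is the union of an increasing chain
$\{\MA^\kappa_\eta\}_{\eta<\kappa}$ of elementary submodels of
$H(\chi)$, each including $\lambda\cup\{\mathcal R\}$
\item there is $\epsilon_\kappa:\kappa\to\theta$ such that
$\epsilon_\kappa\rest\eta\in\MA$ and
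$\epsilon_\kappa(\eta)\notin\MA^\kappa_\eta$ for every $\eta<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
List $K$ without repetition as $\mu_0,\ldots,\mu_r$ and note that
$(\lambda^{+i})^{<\lambda}=\lambda^{+i}$ for $i\in\omega$. For
$i=r,r-1,\ldots,0$ choose an increasing chain
$\{\MB^i_\eta\}_{\eta<\mu_i}$ of elementary submodels of $H(\chi)$
such that $\MB^i_\eta$ has size $\lambda^{+i}$, includes
$\lambda^{+i}$ and is closed under sequences of length less than
$\lambda$. Require also that $\MB^i_\eta$ has as elements
$\mathcal R$, the sequence $\{\MB^i_\zeta\}_{\zeta<\eta}$ and the
chains with index greater than $i$. Let
$$\MA=\bigcap_{i\leq r}\ \bigcup_{\eta<\mu_i}\MB^i_\eta,\qquad
\MA^{\mu_i}_\eta=\MA\cap\MB^i_\eta,\qquad
\epsilon_{\mu_i}(\eta)=\MB^i_\eta\cap\lambda^{+(i+1)}.$$
The intersections are elementary because of the well ordering. Since
each $\mu_i$ is regular and uncountable, $\MA$ is closed under
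$\omega$-sequences. Each $\epsilon_{\mu_i}(\eta)$ is an ordinal which
is not in $\MB^i_\eta$. Finally, $\epsilon_{\mu_i}\rest\eta$ belongs
to $\MB^i_\eta$ and to $\MB^{i'}_0$ for $i'<i$ by definability, and it
belongs to $\MB^{i'}_0$ for $i'>i$ by closure.
\end{proof}

\begin{defin}
For $x\in\MA$ and $\kappa\in K$ the \emph{level} $\ell_\kappa(x)$ is
the least $\eta$ such that $x\in\MA^\kappa_\eta$.
\end{defin}

Three observations will be used repeatedly. First, an object definable
from $\mathcal R$, ordinals below $\lambda$ and finitely many elements
of level at most $\eta$ has level at most $\eta$. If this object is a
countable set then its members also have level at most $\eta$. Second,
given $\eta_\kappa<\kappa$ for each $\kappa\in K$, there is
$e\in\theta\cap\MA$ such that $\ell_\kappa(e)>\eta_\kappa$ for all
$\kappa\in K$: take the code of the finite sequence of the ordinals
$\epsilon_\kappa(\eta_\kappa)$. Third,
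${}^{<\lambda}\lambda\subseteq\MA$ because
$\lambda^{<\lambda}=\lambda$.

The second step of the construction is to choose a commuting system of
embeddings $j_{\alpha\beta}:N_\alpha\to N_\beta$ for
$\alpha\leq\beta<\lambda$, and ordinals $\eta^\kappa_\beta<\kappa$ for
$\kappa\in K$. Each $j_{\alpha\beta}$ will belong to $\MA$, although
the whole system need not. For every $\beta$ which is not terminal the
following will hold:
\begin{itemize}
\item if $\gamma\in C_\beta$ then $j_{\gamma\beta}$ is the inclusion
of $M_\gamma$ in $M_\beta$, and
$\eta^\kappa_\gamma\leq\eta^\kappa_\beta$
\item if $\kappa_{n_\beta}>\kappa$ then $\eta^\kappa_\beta=0$.
\end{itemize}
Let $\{Z_\zeta\}_{\zeta<\lambda}$ list $\MA$, with each element
appearing cofinally often, and put $\eta^\kappa_0=0$. There are three
cases.

First, let $\beta=\alpha+1$, $\gamma=\max C_\beta$ and $n=n'_\beta$.
It may happen that $n\geq1$ and $Z_{d_\beta}=(\alpha',\dot x)$, where
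$\alpha'\leq\alpha$, $\dot x$ is an $N_{\alpha'}$-name for an element
of $\Omega_n$ and $j_{\alpha'\alpha}(\dot x_k)$ is a
pseudo-intersection of $j_{\gamma\alpha}(\dot U^\gamma_k)$ for each
$k<n$. If so, use elementarity to choose a task
$T_\alpha=(j_{\gamma\alpha},\{\dot W_k\}_{k<n})$ in $\MA$ such that
\begin{equation}\label{e:steer}
j_{\alpha'\alpha}(\dot x_k)\in\dot W_k\quad\text{ for each }k<n.
\end{equation}
If not, let $T_\alpha\in\MA$ be any task whose embedding is
$j_{\gamma\alpha}$. Then choose $e_\alpha\in\theta\cap\MA$ such that,
for all $\kappa\in K$,
\begin{equation}\label{e:e}
\ell_\kappa(e_\alpha)>\max\{\ell_\kappa(T_\alpha),\
\eta^\kappa_\alpha,\ \alpha\bmod\kappa\}
\end{equation}
where $\alpha\bmod\kappa$ is the remainder in ordinal division. Let
$\sigma_\alpha=\sigma_\alpha^{T_\alpha,e_\alpha}$ and
$j_{\alpha\beta}=\sigma_\alpha\rest N_\alpha$, and define the other
embeddings into $N_\beta$ by composition. Then $j_{\gamma\beta}$ is
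the inclusion, and
$\ell_\kappa(j_{\alpha\beta})\leq\ell_\kappa(e_\alpha)$. Put
$$\eta^\kappa_\beta=\begin{cases}
0&\text{ if }\kappa_{n_\beta}>\kappa\\
\max\{\eta^\kappa_\gamma,\ell_\kappa(e_\alpha)\}&\text{ otherwise.}
\end{cases}$$

Second, let $\beta$ be a limit which is not terminal. For
$\alpha<\beta$ put $j_{\alpha\beta}=j_{\alpha\gamma}$, where
$\gamma\in C_\beta\setminus\alpha$. By (b) this does not depend on
$\gamma$. Let
$\eta^\kappa_\beta=\sup_{\gamma\in C_\beta}\eta^\kappa_\gamma$. If
$\kappa_{n_\beta}>\kappa$ this is $0$, and otherwise it is less than
$\kappa$ because $\otp(C_\beta)<\kappa_{n_\beta}\leq\kappa$.

Third, let $\beta$ be terminal, $\mu=\kappa_{n_\beta}$ and
$C_\beta=\{\gamma_\xi\}_{\xi<\mu}$. Define $\rho_\beta:\mu\to\theta$
by
\begin{equation}\label{e:rho}
\rho_\beta(\xi)=\epsilon_\mu(\eta^\mu_{\gamma_{\xi+1}}).
\end{equation}
Each proper initial segment of $\rho_\beta$ is the composition of a
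proper initial segment of $\epsilon_\mu$ with a member of
${}^{<\lambda}\lambda$, and so belongs to $\MA$. For $\alpha<\beta$
put
$$j_{\alpha\beta}=\tau^\beta_{\rho_\beta\rest\xi}\circ
j_{\alpha\gamma_\xi}$$
for any $\xi$ with $\gamma_\xi\geq\alpha$. Let $\eta^\mu_\beta=0$. For
$\kappa\neq\mu$ choose $\eta^\kappa_\beta<\kappa$ such that
\begin{equation}\label{e:cof}
\max\{\ell_\kappa(\rho_\beta\rest\xi),\eta^\kappa_{\gamma_\xi}\}
\leq\eta^\kappa_\beta\quad\text{ for cofinally many }\xi<\mu.
\end{equation}
This is possible because $\kappa$ and $\mu$ are distinct regular
cardinals.

Let $N_\lambda$ be the direct limit of this system, with embeddings
$j_{\alpha\lambda}$. The forcing which proves Theorem~\ref{t:main} is
$$\Poset=\bigcup_{\alpha<\lambda}
j_{\alpha\lambda}[\Qposet(N_\alpha)\cap\MA].$$
One more definition is needed to state its key property.

\begin{defin}\label{d:probe}
An \emph{$m$-node born at $\alpha$} is an $m$-tuple $\bar a$ in
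$N_\alpha^+$ which is separated over $N_\alpha$. For
$\alpha<\beta\leq\lambda$ let
$\bar a^\beta=j_{\alpha+1,\beta}(\sigma_\alpha(\bar a))$.

An \emph{$m$-probe} of a frame $N$ is a triple $\Pi=(L,\pi,\dot z)$,
where $\pi$ is an embedding of $N$ into the frame $L$ and $\dot z$ is
an $L$-name for an element of $\Omega_m$. It \emph{catches}
$\bar b\in N^m$ if some condition in $\Qposet(L)$ forces
$\dot z\leq^*y_{\pi(\bar b)}$. If $\sigma:N'\to N$ is an embedding
then $\Pi\circ\sigma$ denotes the probe $(L,\pi\circ\sigma,\dot z)$ of
$N'$.
\end{defin}

The following will be proved by induction on $\beta<\lambda$. Let
$m\geq1$ and $\kappa=\kappa_m$. If $\Pi\in\MA$ is an $m$-probe of
$N_\beta$ and $\bar a$ is an $m$-node born at $\alpha<\beta$ then
\begin{equation}\label{e:key}
\Pi\text{ catches }\bar a^\beta\quad\Longrightarrow\quad
\ell_\kappa(e_\alpha)\leq\max\{\eta^\kappa_\beta,\ell_\kappa(\Pi)\}.
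\end{equation}
Before doing so, it will be shown how the theorem follows.

\begin{lemma}\label{l:ccc}
$\Poset$ is a complete suborder of $\Qposet(N_\lambda)$, has the
countable chain condition and forces $\cc=\lambda$. Up to equivalence,
the $\Poset$-names for reals are exactly the names
$j_{\alpha\lambda}(\dot x)$ where $\alpha<\lambda$ and $\dot x\in\MA$
is an $N_\alpha$-name for a real.
\end{lemma}
\begin{proof}
By elementarity, members of $\Qposet(N_\alpha)\cap\MA$ which are
compatible have a common extension in $\MA$. So a maximal antichain of
$\Qposet(N_\alpha)\cap\MA$ is countable. It therefore belongs to $\MA$
and, by elementarity, is maximal in $\Qposet(N_\alpha)$. The sets
whose union is $\Poset$ increase with $\alpha$ because each
$j_{\alpha\beta}$ is in $\MA$, and every countable subset of $\Poset$
is contained in one of them. The assertions about antichains and names
follow, since nice names are countable. As $|\Poset|\leq\lambda$, it
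is forced that $\cc\leq\lambda$. For each $\alpha$ there is a $1$-node
in $\MA$ born at $\alpha$, and by Lemma~\ref{l:basic}(3) these nodes
yield $\lambda$ distinct reals.
\end{proof}

\begin{lemma}\label{l:lb}
$\Poset$ forces that $\hh_n\geq\kappa_n$ and $\nn_n>\kappa_n$ for each
$n\geq1$.
\end{lemma}
\begin{proof}
Let $\{\dot D_\xi\}_{\xi<\kappa_n}$ be $\Poset$-names for dense open
subsets of $\Omega_n$. It suffices to find names for a
$\leq^*$-decreasing sequence $\{x^\xi\}_{\xi<\kappa_n}$ with
$x^\xi\in D_\xi$. Indeed, then
$x^\zeta\in\bigcap_{\xi<\zeta}D_\xi$ for each $\zeta<\kappa_n$, and
$\bigcap_{\xi<\kappa_n}O(D_\xi)\neq\emptyset$ by compactness.

Let $\gamma$ be a successor ordinal with $n_\gamma=n$, and let
$\otp(C_\gamma)=\xi+1$. By Lemmas~\ref{l:plus} and~\ref{l:ccc} there
are $\Poset$-names for pseudo-intersections of the ultrafilters
$j_{\gamma\lambda}(\dot U^\gamma_k)$ for $k<n$. There is a name for a
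member of $\dot D_\xi$ below this $n$-tuple. So there are
$\alpha_\gamma>\gamma$ and an $N_{\alpha_\gamma}$-name
$\dot x(\gamma)\in\MA$ such that
$j_{\alpha_\gamma\lambda}(\dot x(\gamma))\in\dot D_\xi$ and each
$\dot x(\gamma)_k$ is a pseudo-intersection of
$j_{\gamma\alpha_\gamma}(\dot U^\gamma_k)$. Choose
$F(\gamma)\geq\alpha_\gamma$ such that
$Z_{F(\gamma)}=(\alpha_\gamma,\dot x(\gamma))$. For all other $\gamma$
let $F(\gamma)=0$.

Let $\delta$ be given by (c) and let
$\{\gamma_\xi\}_{\xi<\kappa_n}$ enumerate $C_\delta$ in increasing
order. For $\xi<\kappa_n$ put $\gamma=\gamma_{\xi+1}$ and
$\beta=\gamma_{\xi+2}$, and let
$\dot x^\xi=j_{\alpha_\gamma\lambda}(\dot x(\gamma))$. Then
$\dot x^\xi\in\dot D_\xi$. Since $\gamma=\max C_\beta$ is a successor
and $\alpha_\gamma\leq F(\gamma)=d_\beta<\beta$, the task used in
passing to $\beta$ was chosen as in \eqref{e:steer}. Hence
$\dot x^\xi_k\in j_{\beta\lambda}(\dot U^\beta_k)$ for $k<n$. If
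$\xi'>\xi$ and $\gamma'=\gamma_{\xi'+1}$ then $j_{\beta\gamma'}$ is an
inclusion, and so
$$\dot x^\xi_k\in j_{\beta\lambda}(\dot U^\beta_k)\subseteq
j_{\gamma'\lambda}(\dot U^{\gamma'}_k).$$
Since $\dot x^{\xi'}_k$ is a pseudo-intersection of the last
ultrafilter, $\dot x^{\xi'}\leq^*\dot x^\xi$.
\end{proof}

\begin{lemma}\label{l:ub}
If \eqref{e:key} holds for all $\beta<\lambda$ then $\Poset$ forces
that $\hh_m\leq\kappa_m$ for each $m\geq1$.
\end{lemma}
\begin{proof}
Let $\kappa=\kappa_m$ and work in an extension by $\Poset$. For
$\eta<\kappa$ let $D_\eta$ be the set of all $z\in\Omega_m$ such that
$z\leq^*y_{\bar a^\lambda}$ for some $m$-node $\bar a\in\MA$ born at
an ordinal $\alpha$ with $\ell_\kappa(e_\alpha)\geq\eta$. By
\eqref{e:e} there are cofinally many such $\alpha$ below $\lambda$. It
follows from Lemma~\ref{l:ccc}, Lemma~\ref{l:plus}(2) and elementarity
that $D_\eta$ is dense, and it is clearly open.

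Any $z\in\Omega_m$ is the value of $j_{\beta\lambda}(\dot z)$ for some
$\beta<\lambda$ and some $N_\beta$-name $\dot z\in\MA$ for an element
of $\Omega_m$. Let $\Pi=(N_\beta,\mathrm{id},\dot z)$. Suppose that
$z\leq^*y_{\bar a^\lambda}$, where $\bar a\in\MA$ is born at $\alpha$.
The entries of $\bar a^\lambda$ lie outside
$j_{\alpha\lambda}[N_\alpha]$, so $\alpha<\beta$ by
Lemma~\ref{l:basic}(3). Therefore $\Pi$ catches $\bar a^\beta$. By
\eqref{e:key}, $z\notin D_\eta$ as soon as
$\eta>\max\{\eta^\kappa_\beta,\ell_\kappa(\Pi)\}$. So
$\bigcap_{\eta<\kappa}D_\eta=\emptyset$.
\end{proof}

These lemmas give $\hh_n=\kappa_n<\cc$ and $\nn_n>\kappa_n$, and then
$\nn_n=\kappa_n^+$ by Proposition~\ref{p:nov}. So only \eqref{e:key}
remains to be proved. For the rest of this section fix $m\geq1$, let
$\kappa=\kappa_m$, and write $\ell$ and $\eta_\beta$ for $\ell_\kappa$
and $\eta^\kappa_\beta$. There is nothing to prove when $\beta=0$.

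\begin{lemma}\label{l:succ}
If $\beta$ is a successor and \eqref{e:key} holds below $\beta$ then
it holds at $\beta$.
\end{lemma}
\begin{proof}
Let $\beta=\alpha+1$ and $\gamma=\max C_\beta$. Suppose that
$\Pi=(L,\pi,\dot z)\in\MA$ catches $\bar a^\beta$, where $\bar a$ is
born at $\alpha'\leq\alpha$, and put
$\eta=\max\{\eta_\beta,\ell(\Pi)\}$. It must be shown that
$\ell(e_{\alpha'})\leq\eta$. If $\alpha'<\gamma$ then
$\Pi\circ j_{\gamma\beta}$ catches $\bar a^\gamma$. This probe has
level at most $\ell(\Pi)$ because $j_{\gamma\beta}$ is the inclusion.
Since $\eta_\gamma\leq\eta_\beta$, the hypothesis at $\gamma$ applies.

So assume that $\gamma\leq\alpha'$. The main point is that
\begin{equation}\label{e:main}
\ell(e_\alpha)\leq\eta.
\end{equation}
If $\kappa_{n_\beta}\leq\kappa$ this holds by the definition of
$\eta_\beta$. Otherwise $\kappa_{n_\beta}>\kappa_m$, and hence
$n'_\beta\leq n_\beta<m$. Write $\sigma^e$ for
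$\sigma_\alpha^{T_\alpha,e}$. Let $E$ be the set of all $e<\theta$
such that $\Pi$ catches $\sigma^e(\bar b)$ for some $m$-tuple $\bar b$
in $N_\alpha^+$ which is separated over $j_{\gamma\alpha}[M_\gamma]$.
Then $e_\alpha\in E$: because $\gamma\leq\alpha'$, this is witnessed
by $\bar a$ if $\alpha'=\alpha$ and by $\bar a^\alpha$ otherwise.

To see that $E$ is countable, recall that if $n'_\beta>0$ then
$\gamma$ is a successor, and so each $U^\gamma_k$ is a P-point. Hence
Lemma~\ref{l:loose} applies to the task $T_\alpha$. For each $e\in E$
it provides $i_e<m$, a point
$b_e\in N_\alpha^+\setminus j_{\gamma\alpha}[M_\gamma]$ and a
condition $r_e\in\Qposet(L)$ forcing that
$$\dot z_{i_e}\subseteq^*y_{\pi(\sigma^e(b_e))}$$
and that the set on the right is loose in the sense of the copy of
$N_\alpha^+$ indexed by $(T_\alpha,e)$. Let $e\neq e'$ be in $E$. By
Lemma~\ref{l:amalg}(1), applied when the later of the two copies was
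added, any common extension of $r_e$ and $r_{e'}$ forces that
$y_{\pi(\sigma^e(b_e))}$ and $y_{\pi(\sigma^{e'}(b_{e'}))}$ are almost
disjoint. So $r_e$ and $r_{e'}$ are incompatible whenever
$i_e=i_{e'}$. By the countable chain condition, $E$ is countable.

Since $E$ is definable from $\Pi$, $T_\alpha$, $\alpha$ and
$\mathcal R$, it follows that
$\ell(e_\alpha)\leq\max\{\ell(\Pi),\ell(T_\alpha)\}$. But
$\ell(e_\alpha)>\ell(T_\alpha)$ by \eqref{e:e}. Hence
$\ell(e_\alpha)\leq\ell(\Pi)$, which proves \eqref{e:main}.

If $\alpha'=\alpha$ the proof is complete. If $\alpha'<\alpha$ then
$\Pi\circ j_{\alpha\beta}$ catches $\bar a^\alpha$ and, by
\eqref{e:main}, has level at most $\eta$. Moreover,
$\eta_\alpha<\ell(e_\alpha)\leq\eta$ by \eqref{e:e}. The hypothesis at
$\alpha$ now gives $\ell(e_{\alpha'})\leq\eta$.
\end{proof}

\begin{lemma}\label{l:lim}
If $\beta$ is a limit and \eqref{e:key} holds below $\beta$ then it
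holds at $\beta$.
\end{lemma}
\begin{proof}
Suppose that $\Pi=(L,\pi,\dot z)\in\MA$ catches $\bar a^\beta$, where
$\bar a$ is born at $\alpha<\beta$. If $\beta$ is not terminal, choose
$\gamma\in C_\beta$ above $\alpha$. Since $j_{\gamma\beta}$ is the
inclusion and $\eta_\gamma\leq\eta_\beta$, it suffices to apply the
hypothesis at $\gamma$ to $\Pi\circ j_{\gamma\beta}$.

So let $\beta$ be terminal, with $\mu=\kappa_{n_\beta}$ and
$C_\beta=\{\gamma_\xi\}_{\xi<\mu}$. Recall that
$j_{\gamma_\xi\beta}=\tau^\beta_{\rho_\beta\rest\xi}$, which has level
at most $\ell(\rho_\beta\rest\xi)$. If $\mu\neq\kappa$, choose $\xi$
as in \eqref{e:cof} with $\gamma_\xi>\alpha$ and apply the hypothesis
at $\gamma_\xi$ to $\Pi\circ j_{\gamma_\xi\beta}$.

Finally, let $\mu=\kappa$ and choose $\xi$ such that
$\gamma_\xi\leq\alpha<\gamma_{\xi+1}$. Let $E$ be the set of all
$\nu\in{}^{\xi+1}\theta$ for which there is
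$b\in M_{\gamma_{\xi+1}}\setminus M_{\gamma_\xi}$ such that some
condition forces $\dot z_0\subseteq^*y_{\pi(\tau^\beta_\nu(b))}$. By
\eqref{e:tree} and the countable chain condition, $E$ is countable.
The entries of $\bar a^{\gamma_{\xi+1}}$ lie outside $M_{\gamma_\xi}$,
so $\rho_\beta\rest(\xi+1)\in E$. Since $E$ is definable from $\Pi$,
$\beta$, $\xi$ and $\mathcal R$, it follows from \eqref{e:rho} that
$$\eta_{\gamma_{\xi+1}}<\ell(\rho_\beta(\xi))\leq
\ell(\rho_\beta\rest(\xi+1))\leq\ell(\Pi).$$
In particular, $\Pi\circ j_{\gamma_{\xi+1}\beta}$ has level at most
$\ell(\Pi)$. It catches $\bar a^{\gamma_{\xi+1}}$, so the hypothesis
at $\gamma_{\xi+1}$ gives $\ell(e_\alpha)\leq\ell(\Pi)$.
\end{proof}

This establishes \eqref{e:key} and completes the proof of
Theorem~\ref{t:main}.

\section{Appendix}
A sequence satisfying (a), (b) and (c) can be added by its initial
segments, as in \cite{ShSt}. Assume $\lambda=\lambda^{<\lambda}$. Let
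$\Sposet$ consist of all sequences
$\{(C_\beta,n_\beta,d_\beta)\}_{\beta\leq\delta}$ with
$\delta<\lambda$ which satisfy (a) and (b), ordered by end extension.

Fix $n\in\omega$ and consider the following procedure for building a
decreasing sequence below a given condition. Put $\gamma_0=0$. At step
$\xi+1$, extend the current condition in any way and then append one
new last point $\gamma_{\xi+1}$. At a limit step $\xi$, take the union
of the conditions built so far and append
$\gamma_\xi=\sup_{\zeta<\xi}\gamma_\zeta$. Each appended point
$\gamma_\xi$ is given
$$C_{\gamma_\xi}=\{\gamma_\zeta:\zeta<\xi\},\qquad n_{\gamma_\xi}=n$$
and an arbitrary value $d_{\gamma_\xi}$. The result is a condition as
long as $\xi\leq\kappa_n$ and $\xi<\lambda$.

Since $\kappa_0=\lambda$, the case $n=0$ shows that conditions have
arbitrarily long extensions and that $\Sposet$ adds no sequences of
ordinals of length less than $\lambda$. As $|\Sposet|=\lambda$, all
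cofinalities are preserved and $\lambda^{<\lambda}=\lambda$ remains
true.

To verify (c), let $n\geq1$ and let $\dot F$ be a name for a function
from $\lambda$ to $\lambda$. Run the procedure for $n$. At step
$\xi+1$, first extend so as to decide $\dot F(\gamma_\xi)$ and to
reach beyond the decided value, and then let $d_{\gamma_{\xi+1}}$ be
that value. The condition obtained at step $\kappa_n$ forces that
$\delta=\gamma_{\kappa_n}$ is as required in (c).

\end{document}
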